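\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ao}{\mathring{\mathcal{A}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}x}

\title{A short analysis of the SiMPL method\\
for density-based topology optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the convergence theorems of Keith,
Kim, Lazarov, and Surowiec for the SiMPL method. One identity yields the update
rule, the termination of both line searches, and the descent estimate. The
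theorem for the Bregman line search is recovered in full. The theorem for the
Armijo line search is recovered with one correction: we assume bounded step
sizes for its two claims about the increments. Without an added hypothesis
these two claims are false, as we show with a smooth objective and the
method's own step size rule. We also give a nondegeneracy condition under
which the increments vanish however large the steps become.
\end{abstract}

\noindent\textbf{Key words.} topology optimization, mirror descent,
three-point identity, line search, counterexample.

\smallskip
\noindent\textbf{MSC codes.} 65K10, 74P15, 90C26, 90C48.

\section{Introduction}

Density-based topology optimization describes a structure by a function
$0\le\rho\le1$ of prescribed integral and minimizes an objective $F(\rho)$.
The SiMPL method writes $\rho$ as the sigmoid of an unconstrained latent
variable. It takes a gradient step in that variable and then adds a constant
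to restore the volume. The aim of this paper is to show that the convergence
theory of the method follows from this description in a few lines.

\subsection{Background}\label{sub:background}

The method originates in work of Keith and Surowiec \cite{KS}. Its analysis is
due to Keith, Kim, Lazarov, and Surowiec \cite{KKLS}, and its implementation
is described in \cite{KLSK}. There are two variants: SiMPL-A uses an Armijo
line search and SiMPL-B uses a Bregman line search. The main results of
\cite{KKLS} are the following.\footnote{All statements attributed to
\cite{KKLS} refer to its arXiv version. We have not compared them with the
journal text.}
\begin{itemize}
\item[(U)] (Theorem 3.4.) The mirror descent subproblem has a unique solution.
It is bounded away from $0$ and $1$ and is given by the latent variable update.
\item[(A)] (Theorem 5.6.) If $\nabla F$ is globally Lipschitz in $L^2$, then
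SiMPL-A strictly decreases $F$, and
$\|\rho_{k+1}-\rho_k\|_{L^2}\to0$ and
$\liminf_k k\|\rho_{k+1}-\rho_k\|_{L^2}^2=0$.
\item[(B)] (Theorem 5.9.) If $F$ is relatively smooth, then SiMPL-B decreases
$F$. If the step sizes are also bounded, then
$\|\rho_{k+1}-\rho_k\|_{L^p}\to0$ for $1\le p<\infty$.
\end{itemize}
Both (A) and (B) further assert that $F(\rho_k)\to F(\rho^\star)$ when $F$ is
completely continuous and $\rho^\star$ is a weak limit point of the iterates.

In \cite{KKLS}, (U) is proved with the Dunford--Pettis theorem, Robinson's
constraint qualification, and a truncation argument. The proof of (A) applies
the implicit function theorem to the volume multiplier and integrates along
the search arc, and (B) is treated separately. The recent multi-material
extension \cite{GKKLS} also finds the minimizer of the subproblem in $L^1$ and
has to establish its strict feasibility.

The tools we use instead are classical. Checking a candidate entropy minimizer
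by an exact identity goes back at least to Csisz\'ar \cite{Cs}, and the
identity we need is a case of the three-point identity of Chen and Teboulle
\cite{CT}; see \cite{BEVZ} for a recent use with the Kullback--Leibler
divergence. Descent under relative smoothness is developed in
\cite{BBT,BSTV,LFN}. Our argument for the termination of the Armijo search is
that of Li, Riofr\'io, and Cevher \cite{LRC}, who work in finite dimensions
and assume that the update is well defined and interior.

\subsection{Contributions}

We reverse the order of the argument in \cite{KKLS}. We first define the next
iterate by the explicit formula below, so that it plainly exists and is
interior. We then observe that, on the admissible set, the objective of the
subproblem equals a constant plus a multiple of the Bregman divergence to this
iterate. This proves (U), and evaluating the same identity at the old iterate
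handles both line searches. No existence theorem, multiplier theorem, or
implicit function is needed, and no result of \cite{KKLS} is used.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\textbf{Algorithm 1} (SiMPL). Let $\sigma(t)=1/(1+e^{-t})$. Choose
$\psi_0\in L^\infty(\Omega)$ such that $\rho_0=\sigma(\psi_0)$ has the
prescribed volume. For $k=0,1,2,\dots$:
\begin{enumerate}
\item Stop if $\nabla F(\rho_k)$ is constant. Otherwise select $\alpha_k>0$ as
in Section~\ref{sec:global}.
\item Set $\psi_{k+1}=\psi_k-\alpha_k\nabla F(\rho_k)-\mu_{k+1}$, with
$\mu_{k+1}\in\R$ chosen so that $\rho_{k+1}=\sigma(\psi_{k+1})$ has the
prescribed volume.
\end{enumerate}
\end{minipage}}
\end{center}

We prove (U), (B), and the claims of (A) about objective values at full
strength. \emph{We do not prove the two claims of \textup{(A)} about the
increments as they are stated, because they are false}
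(Theorem~\ref{thm:counter}). We prove them under the step size bound that
(B) already assumes, and with relative smoothness in place of the stronger
Lipschitz hypothesis (Theorem~\ref{thm:main}). The first of the two claims
also holds for unbounded steps if the limiting gradients have no plateaus
(Proposition~\ref{prop:plateau}).

\subsection{Notation}

Let $\Omega$ be a bounded Lipschitz domain in $\R^2$ or $\R^3$, and fix
$0<\theta<1$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product
and norm of $L^2(\Omega)$, and $\|\cdot\|_p$ for the $L^p(\Omega)$ norm. The
admissible densities and the interior admissible densities are
\[
\A=\Big\{\rho\in L^\infty(\Omega): 0\le\rho\le1,\
\int_\Omega\rho\dx=\theta|\Omega|\Big\},\qquad
\Ao=\{\rho\in\A:\sigma^{-1}(\rho)\in L^\infty(\Omega)\}.
\]
Thus $\Ao$ consists of the members of $\A$ that are essentially bounded away
from $0$ and $1$. Both sets are convex. Weak convergence refers to
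$L^2(\Omega)$, in which $\A$ is weakly sequentially compact. A map on $\A$ is
\emph{completely continuous} if it takes weakly convergent sequences to norm
convergent ones.

\subsection{Outline}

Section~\ref{sec:frame} fixes the hypotheses. Sections~\ref{sec:derive}
and~\ref{sec:global} contain the whole convergence proof.
Section~\ref{sec:unbounded}, on which that proof does not depend, examines
unbounded step sizes. We conclude in Section~\ref{sec:conclusion}.

\section{The optimization framework}\label{sec:frame}

The problem is to minimize $F(\rho)=\widehat F(\rho,\tilde\rho,u)$ over $\A$.
Here $\widehat F$ is a general smooth functional, the filtered density
$\tilde\rho\in H^1(\Omega)$ solves
\begin{equation}\label{eq:filter}
\epsilon^2(\nabla\tilde\rho,\nabla v)+(\tilde\rho,v)=(\rho,v)
\quad\text{for all }v\in H^1(\Omega),
\end{equation}
with a fixed $\epsilon>0$, and $u$ is the elastic displacement determined by
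$\tilde\rho$. Only the following properties of $F$ enter the analysis, and we
assume them throughout.

\begin{assumption}\label{as:F}
At each $\rho\in\A$, the functional $F$ is Fr\'echet differentiable in
$L^\infty(\Omega)$, with derivative $v\mapsto(\nabla F(\rho),v)$ for some
$\nabla F(\rho)\in L^\infty(\Omega)$. Moreover, $\inf_\A F>-\infty$.
\end{assumption}

The first part is Assumption 4.1 of \cite{KKLS}. The second follows from the
existence of a minimizer, which is used there in the proofs of both (A) and
(B). It is automatic if $\nabla F$ is Lipschitz on $\A$ or if $F$ is
completely continuous.

\section{Deriving SiMPL}\label{sec:derive}

\subsection{The Fermi--Dirac entropy}

Let $h(t)=t\ln t+(1-t)\ln(1-t)$ on $[0,1]$, with $0\ln0=0$. On $(0,1)$ we have
$h'=\sigma^{-1}$ and $h''(t)=1/(t(1-t))\ge4$. For $q\in\A$ and $\rho\in\Ao$,
define the entropy and its Bregman divergence by
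\[
\varphi(q)=\int_\Omega h(q)\dx,\qquad
D(q,\rho)=\varphi(q)-\varphi(\rho)-(\sigma^{-1}(\rho),q-\rho).
\]
Every term is finite. Taylor's theorem, applied to $h$ at each point of
$\Omega$, gives
\begin{equation}\label{eq:pinsker}
D(q,\rho)\ge2\|q-\rho\|^2 .
\end{equation}

\subsection{The update rule}

The next theorem contains (U) as the case $g=\nabla F(\rho)$.

\begin{theorem}[Update rule]\label{thm:update}
Let $\rho=\sigma(\psi)\in\Ao$, $g\in L^\infty(\Omega)$, and $\alpha>0$. There
is exactly one $\mu\in\R$ for which
\[
\psi^+=\psi-\alpha g-\mu,\qquad \rho^+=\sigma(\psi^+)
\]
satisfy $\int_\Omega\rho^+\dx=\theta|\Omega|$. Furthermore,
$|\mu|\le\alpha\|g\|_\infty$, $\rho^+\in\Ao$, and
\begin{equation}\label{eq:identity}
\alpha(g,q)+D(q,\rho)=\alpha(g,\rho^+)+D(\rho^+,\rho)+D(q,\rho^+)
\quad\text{for all }q\in\A.
\end{equation}
In particular, $\rho^+$ is the unique minimizer of
$(g,q)+\alpha^{-1}D(q,\rho)$ over $q\in\A$.
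\end{theorem}

\begin{proof}
The integral of $\sigma(\psi-\alpha g-\mu)$ is continuous and strictly
decreasing in $\mu$. It is at least $\theta|\Omega|$ at
$\mu=-\alpha\|g\|_\infty$ and at most $\theta|\Omega|$ at
$\mu=\alpha\|g\|_\infty$. This determines $\mu$, and $\rho^+\in\Ao$ because
$\psi^+$ is bounded.

In the expression $\alpha(g,q)+D(q,\rho)-D(q,\rho^+)$ the two terms
$\varphi(q)$ cancel. The remaining terms that involve $q$ add up to
\[
(\alpha g-\psi+\psi^+,q)=-\mu\int_\Omega q\dx=-\mu\theta|\Omega| .
\]
The expression is therefore constant on $\A$, and evaluating it at $q=\rho^+$
gives \eqref{eq:identity}. The last claim follows from \eqref{eq:pinsker}.
\end{proof}

Taking $q=\rho$ in \eqref{eq:identity} gives a formula for the decrease $d$
predicted by the linear model:
\begin{equation}\label{eq:d}
d:=(g,\rho-\rho^+)=\frac{D(\rho^+,\rho)+D(\rho,\rho^+)}{\alpha}.
\end{equation}
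Note that $\rho^+=\rho$ exactly when $g$ is constant. For $g=\nabla F(\rho)$
this makes $\rho$ stationary, since $(g,q-\rho)=0$ for all $q\in\A$, and
Algorithm~1 stops.

\section{Globalizing SiMPL}\label{sec:global}

Fix $\beta,c_1\in(0,1)$. At iteration $k$, put $\rho=\rho_k$ and
$g=\nabla F(\rho_k)$, and choose a trial step $\alpha_{k,0}>0$. The step size
$\alpha_k$ is the first of the numbers $\alpha=\beta^m\alpha_{k,0}$,
$m=0,1,\dots$, for which the corresponding $\rho^+$ and $d$ satisfy
\begin{align}
F(\rho^+)&\le F(\rho)-c_1d &&\text{(SiMPL-A)},\label{eq:testA}\\
F(\rho^+)&\le F(\rho)-d+\alpha^{-1}D(\rho^+,\rho)
&&\text{(SiMPL-B)},\label{eq:testB}
\end{align}
respectively. Then $\rho_{k+1}=\rho^+$.

\subsection{Trial steps and relative smoothness}

Our theorems in this section allow arbitrary trial steps. The rule proposed in
\cite{KKLS} is $\alpha_{0,0}=1/\|\nabla F(\rho_0)\|_\infty$ and, for $k\ge1$,
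\begin{equation}\label{eq:BB}
\alpha_{k,0}=\sqrt{\tilde\alpha_k\,\alpha_{k-1}},\qquad
\tilde\alpha_k=\frac{(\psi_k-\psi_{k-1},\rho_k-\rho_{k-1})}
{|(\nabla F(\rho_k)-\nabla F(\rho_{k-1}),\rho_k-\rho_{k-1})|}.
\end{equation}

\begin{definition}
As in \cite{KKLS}, $F$ is \emph{relatively smooth} with constant $\gamma>0$ if
\begin{equation}\label{eq:rel}
(\nabla F(q)-\nabla F(\rho),q-\rho)
\le\gamma^{-1}(\sigma^{-1}(q)-\sigma^{-1}(\rho),q-\rho)
\quad\text{for all }q,\rho\in\Ao .
\end{equation}
\end{definition}

Since $h''\ge4$, a gradient that is $L$-Lipschitz in $L^2(\Omega)$ satisfies
\eqref{eq:rel} with $\gamma=4/L$. Relative smoothness thus covers the
smoothness hypotheses of both (A) and (B).

\subsection{Analysis of SiMPL-A and SiMPL-B}

Set $(c,\kappa)=(c_1,4c_1)$ for SiMPL-A and $(c,\kappa)=(0,2)$ for SiMPL-B.

\begin{theorem}[Finite termination]\label{thm:term}
If $F$ is relatively smooth with constant $\gamma$, then every
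$\alpha\le(1-c)\gamma$ is accepted. Hence the line search terminates with
$\alpha_k\ge\min\{\alpha_{k,0},\beta(1-c)\gamma\}$.
\end{theorem}

\begin{proof}
By \eqref{eq:rel}, the function $\gamma^{-1}\varphi-F$ has a nondecreasing
derivative along the segment from $\rho$ to $\rho^+$. It therefore lies above
its tangent at $\rho$. For $\alpha\le(1-c)\gamma$ this gives
\[
F(\rho^+)\le F(\rho)-d+\gamma^{-1}D(\rho^+,\rho)
\le F(\rho)-d+(1-c)\,\alpha^{-1}D(\rho^+,\rho).
\]
For $c=0$ this is \eqref{eq:testB}. For $c=c_1$ it implies \eqref{eq:testA},
because $\alpha^{-1}D(\rho^+,\rho)\le d$ by \eqref{eq:d}.
\end{proof}

\begin{remark}
For $\beta=1/2$ and trial steps of size at least $\gamma$, we recover the
bounds $\alpha_k\ge2(1-c_1)/L$ and $\alpha_k\ge\gamma/2$ of
\cite[Theorems 5.5 and 5.8]{KKLS}. A Lipschitz bound near $\rho_k$ is enough
for termination at iteration $k$. Indeed, the proof uses only the segment from
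$\rho$ to $\rho^+$, and \eqref{eq:pinsker} and \eqref{eq:d} give
$\|\rho^+-\rho\|\le\alpha\|g\|/4$.
\end{remark}

\begin{theorem}[Convergence]\label{thm:main}
Let $F$ be relatively smooth, which holds in particular if $\nabla F$ is
globally Lipschitz in $L^2(\Omega)$. Let $\{\rho_k\}$ be generated by SiMPL-A
or SiMPL-B, and suppose that the method does not stop at a stationary point.
Then:
\begin{enumerate}
\item[(i)] $\{F(\rho_k)\}$ is strictly decreasing, and
\begin{equation}\label{eq:sum}
\sum_{k=0}^\infty\frac{\|\rho_{k+1}-\rho_k\|^2}{\alpha_k}
\le\frac{F(\rho_0)-\inf_\A F}{\kappa};
\end{equation}
\item[(ii)] if $\sup_k\alpha_k<\infty$, then $\|\rho_{k+1}-\rho_k\|_p\to0$ for
all $1\le p<\infty$;
\item[(iii)] if $\sup_k\alpha_k<\infty$, then
$\liminf_{k\to\infty}k\|\rho_{k+1}-\rho_k\|^2=0$.
\end{enumerate}
Moreover, if $F$ is completely continuous, then $F(\rho_k)\to F(\rho^\star)$
for every weak limit point $\rho^\star$ of $\{\rho_k\}$, with no condition on
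the step sizes.
\end{theorem}

\begin{proof}
By \eqref{eq:d}, the decrease demanded by \eqref{eq:testA} is
$c_1\big(D(\rho^+,\rho)+D(\rho,\rho^+)\big)/\alpha$, and the decrease demanded
by \eqref{eq:testB} is $D(\rho,\rho^+)/\alpha$. In either case
\eqref{eq:pinsker} yields
\begin{equation}\label{eq:descent}
F(\rho_k)-F(\rho_{k+1})\ge\frac{\kappa}{\alpha_k}\|\rho_{k+1}-\rho_k\|^2>0 .
\end{equation}
Summing over $k$ proves (i). For bounded step sizes, \eqref{eq:sum} shows that
$\sum_k\|\rho_{k+1}-\rho_k\|^2<\infty$. This gives (iii), because the harmonic
series diverges. It also gives (ii), because $|\rho_{k+1}-\rho_k|\le1$ and
$|\Omega|<\infty$. Finally, the monotone sequence $\{F(\rho_k)\}$ has the same
limit as any of its subsequences, which proves the last claim.
\end{proof}

\section{Unbounded step sizes}\label{sec:unbounded}

The proof of (A) in \cite{KKLS} rests on an estimate like \eqref{eq:descent}
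with $\alpha_k$ in the numerator. There the increment $\rho^+-\rho$ is written
as $\alpha$ times an integral along the search arc, and the squared norm of
that integral is later replaced by $\|\rho^+-\rho\|^2$. A factor $\alpha^{-2}$
is lost in this step. We now show that no other argument can close the gap.

\subsection{A counterexample}

We prescribe the iterates and then interpolate an objective through them. This
is a familiar way to build examples in optimization; see, e.g., \cite{CGT,PB}.
The point specific to SiMPL is that the rule \eqref{eq:BB} lets the step sizes
grow geometrically along an almost periodic orbit.

\begin{theorem}\label{thm:counter}
There are $w\in C_c^\infty(\Omega)$ and $f\in C_c^\infty(\R)$ such that
$F(\rho)=f((w,\rho))$ has the following property. Started from
$\rho_0\equiv\theta$ with the trial steps \eqref{eq:BB}, SiMPL-A (for any
$c_1$) and SiMPL-B accept every trial step and never stop. The step sizes grow
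at least geometrically, and
\[
\inf_k\|\rho_{k+1}-\rho_k\|>0 .
\]
\end{theorem}

This $F$ meets all the hypotheses of (A) and belongs to the framework of
Section~\ref{sec:frame}. Its gradient $\nabla F(\rho)=f'((w,\rho))\,w$ is
bounded and globally Lipschitz, and $F$ and $\nabla F$ are completely
continuous. By \eqref{eq:filter}, $F(\rho)=f((w-\epsilon^2\Delta w,\tilde\rho))$
is a smooth function of the filtered density.

\begin{proof}
\textsl{Step 1. Reduction to one variable.}
Fix $w\in C_c^\infty(\Omega)$ with $\int_\Omega w\dx=0$ and
$\|w\|_\infty=2/3$. Apply Theorem~\ref{thm:update} with $\rho\equiv\theta$,
$g=-tw$, and $\alpha=1$. For each $t\in\R$ we obtain a unique function
$\psi(t)=tw+\text{const}$ with $\rho(t):=\sigma(\psi(t))\in\Ao$. These
functions are uniformly bounded for $t\in[0,6]$, so $\sigma'\ge b>0$ on an
interval containing all their values. Put $\xi(t)=(w,\rho(t))$ and
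$a=b\|w\|^2$. Both $\rho(t)-\rho(t')$ and $w$ are orthogonal to constants, so
for $t,t'\in[0,6]$,
\begin{equation}\label{eq:xi}
\begin{aligned}
(t-t')(\xi(t)-\xi(t'))&=(\psi(t)-\psi(t'),\rho(t)-\rho(t'))\\
&\ge b\|\psi(t)-\psi(t')\|^2\ge a(t-t')^2 .
\end{aligned}
\end{equation}

Let $F=f((w,\cdot))$ for any smooth $f$. A step of size $\alpha$ from
$\rho(t)$ leads to $\rho\big(t-\alpha f'(\xi(t))\big)$. The iterates therefore
have the form $\rho_k=\rho(t_k)$, where
\begin{equation}\label{eq:scalar}
t_0=0,\qquad t_{k+1}-t_k=-\alpha_kp_k,\qquad p_k=f'(\xi(t_k)).
\end{equation}
For iterates in $[0,6]$, the equality in \eqref{eq:xi} gives
$\tilde\alpha_k=|t_k-t_{k-1}|/|p_k-p_{k-1}|$. The trial steps are thus
\begin{equation}\label{eq:scalarBB}
\alpha_{0,0}=\frac{3}{2|p_0|},\qquad
\alpha_{k,0}=\frac{\alpha_{k-1}}{\sqrt{|1-p_k/p_{k-1}|}} .
\end{equation}

\smallskip
\textsl{Step 2. The orbit.}
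Let $T_k=0,1,5$ for $k\equiv0,1,2\pmod 3$, respectively, and set
\[
t_k=T_k+\frac{k}{k+1},\qquad \tau_k=t_{k+1}-t_k .
\]
Then $\tau_0=3/2$ and $|\tau_k|\ge1$. The ratios $\tau_k/\tau_{k-1}$ tend to
$4$, $-5/4$, and $-1/5$ along $k\equiv1,2,0\pmod3$, respectively. The map
$G(r)=r/\sqrt{1-r}$ is an increasing bijection from $(-\infty,1)$ onto $\R$
with $G(0)=0$. Define $p_0=-1$, $\alpha_0=3/2$, and, for $k\ge1$,
\[
r_k=G^{-1}(\tau_k/\tau_{k-1}),\qquad p_k=r_kp_{k-1}\ne0,\qquad
\alpha_k=\frac{\alpha_{k-1}}{\sqrt{1-r_k}} .
\]
Since $\alpha_kp_k=G(r_k)\,\alpha_{k-1}p_{k-1}$, induction gives
$\tau_k=-\alpha_kp_k$. So these sequences obey the recursion in
\eqref{eq:scalar}, and $\alpha_k$ is the trial step \eqref{eq:scalarBB}.

We have $G(-3)=-3/2<-5/4$ and $G(-1/4)=-1/\sqrt{20}<-1/5$. For large $k$, the
number $r_k$ therefore lies in $(0,1)$, $(-3,0)$, or $(-1/4,0)$, according to
the residue of $k$. Hence $|p_{k+3}|\le\frac34|p_k|$ for large $k$, and
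$p_k=O(\omega^k)$ with $\omega=(3/4)^{1/3}<1$. In particular,
$\alpha_k\ge1/|p_k|$ grows at least geometrically.

\smallskip
\textsl{Step 3. The objective.}
Put
\[
\xi_k=\xi(t_k),\qquad d_k=-p_k(\xi_{k+1}-\xi_k),\qquad
f_k=\sum_{j\ge k}d_j .
\]
Since $\xi$ is bounded, $f_k=O(\omega^k)$. The three residue classes of the
$t_k$ lie in $[0,1)$, $[3/2,2)$, and $[5,6)$, and within one class
$|t_j-t_k|=|1/(j+1)-1/(k+1)|$. Together with \eqref{eq:xi}, this shows that
\[
|\xi_j-\xi_k|\ge\delta_k:=\frac{a}{(k+1)(k+2)}\qquad\text{for all }j\ne k .
\]
Choose $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and define
\[
f(y)=\sum_{k=0}^\infty\big(f_k+p_k(y-\xi_k)\big)\,
\chi\Big(\frac{y-\xi_k}{\delta_k}\Big).
\]
For each fixed $n$, the $k$th term has $C^n$ norm $O(k^{2n}\omega^k)$, so
$f\in C_c^\infty(\R)$. The $k$th term vanishes near every $\xi_j$ with
$j\ne k$. It follows that $f(\xi_k)=f_k$ and $f'(\xi_k)=p_k$.

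For this $f$, the trial step from $\rho(t_k)$ leads to $\rho(t_{k+1})$. The
predicted decrease in \eqref{eq:d} is $d_k\ge0$, and the actual decrease is
$f_k-f_{k+1}=d_k$. Both \eqref{eq:testA} and \eqref{eq:testB} therefore hold.
By induction, $\rho_k=\rho(t_k)$ for all $k$, and $\nabla F(\rho_k)=p_kw$ is
never constant. Finally, \eqref{eq:xi} gives
$\|w\|\,\|\rho_{k+1}-\rho_k\|\ge|\xi_{k+1}-\xi_k|\ge a$.
\end{proof}

\begin{remark}
The example also contradicts \cite[Corollary 5.7]{KKLS}, which asserts strong
convergence of the iterates when $\alpha_k$ grows at least like a power of $k$
greater than two. In addition, it shows that the step size bound in (B) cannot
be dropped. The objective is artificial, and the example says nothing about
compliance minimization in particular.
\end{remark}

\subsection{A sufficient condition}

Bounded steps can always be enforced by capping $\alpha_{k,0}$. However, the
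experiments in \cite{KKLS,KLSK} favor growing steps, so a condition of another
kind is useful. In Theorem~\ref{thm:counter} the gradients tend to zero. The
next result excludes this by a level set condition of the type used in
bang-bang control \cite{DH}.

\begin{proposition}\label{prop:plateau}
Let $\{\rho_k\}$ be an infinite sequence generated by SiMPL-A, and let
$\nabla F\colon\A\to L^2(\Omega)$ be completely continuous. Suppose that, for
each weak limit point $\rho^\star$, every level set of $\nabla F(\rho^\star)$
has measure zero. Then $\|\rho_{k+1}-\rho_k\|_p\to0$ for all $1\le p<\infty$.
\end{proposition}

\begin{proof}
Write $g_k=\nabla F(\rho_k)$, $s_k=\rho_{k+1}-\rho_k$, and
$\nu_k=\mu_{k+1}/\alpha_k$. The function $s_k$ has mean zero and the pointwise
sign of $-(g_k+\nu_k)$. Hence \eqref{eq:testA} gives
\[
\int_\Omega|g_k+\nu_k|\,|s_k|\dx=-(g_k,s_k)
\le\frac{F(\rho_k)-F(\rho_{k+1})}{c_1}\longrightarrow0 .
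\]
Every subsequence thus has a further subsequence along which
$\rho_k\rightharpoonup\rho^\star$, $\nu_k\to\nu\in[-\infty,\infty]$, and,
almost everywhere, $g_k\to\nabla F(\rho^\star)$ and $|g_k+\nu_k|\,|s_k|\to0$.
Since $|\nabla F(\rho^\star)+\nu|>0$ almost everywhere, $s_k\to0$ almost
everywhere along this subsequence. Dominated convergence completes the proof.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The update rule, the termination of the line searches, and the convergence
theorems for SiMPL-A and SiMPL-B all follow from the identity
\eqref{eq:identity} and the scalar inequality $h''\ge4$. The two variants
differ only in the constants $c$ and $\kappa$. For arbitrary step sizes, the
increments obey the weighted estimate \eqref{eq:sum} but need not tend to
zero. They do tend to zero if the steps are bounded or, for SiMPL-A, under the
hypotheses of Proposition~\ref{prop:plateau}. We have not determined whether
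they always do so for compliance minimization with the uncapped rule
\eqref{eq:BB}.

\end{document}
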